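# $A_\infty$-structures on zigzag algebras are classified by rational double points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang determined when the zigzag algebra of a tree is intrinsically formal. We classify all of its $A_\infty$-deformations in Dynkin type. Over any field, those of type $D$ or $E$ are in bijection with the split rational double points of the same type. Over an algebraically closed field they therefore match Artin's list, and the arity of the first non-removable higher product is a complete invariant. For every non-Dynkin graph there are infinitely many deformations.

## 1. Introduction

Let $k$ be a field. Let $\Gamma$ be a finite connected graph with at least two vertices and without loops or multiple edges. The zigzag algebra $Z=Z(\Gamma)$ has a basis consisting of

- orthogonal idempotents $e_i$ of degree $0$, one for each vertex;
- elements $\xi_{ij}\in e_iZe_j$ of degree $1$, for adjacent vertices $i\sim j$;
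- elements $\omega_i\in e_iZe_i$ of degree $2$.

The only nonzero products of basis elements of positive degree are $\xi_{ij}\xi_{ji}=\omega_i$.

An *$A_\infty$-deformation* of $Z$ is an $A_\infty$-structure on $Z$ with $m_1=0$ and with $m_2$ the given product. Let $\operatorname{Def}_k(\Gamma)$ be the set of deformations up to $A_\infty$-isomorphism. The algebra $Z$ is *intrinsically formal* if this set has one element.

### Previous results

Liu and Wang [LW] proved that, for a tree $\Gamma$, the algebra $Z$ is intrinsically formal if and only if $\Gamma$ is of type $ADE$ and $\operatorname{char}k$ is good for $\Gamma$. This completed work of Seidel–Thomas [ST], Etgü–Lekili [EL] and Lekili–Ueda [LU]. These results decide when $\operatorname{Def}_k(\Gamma)$ is a point, but do not determine it otherwise.

There is related work on singularities.

- In characteristic $0$, Kalck and Yang [KY] computed the dg Auslander algebras of $ADE$ singularities.
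- Lekili [Le] related the multiplicative preprojective algebras of affine types $D$ and $E$ to particular rational double points, in every characteristic.
- Takashima [Ta] proved that, over an algebraically closed field, the *triangulated* singularity category determines a rational double point, contrary to the earlier preprint [TU]. He also proved that this category is standard only for Artin's forms of index $0$.

Białkowski, Erdmann and Skowroński introduced a class of deformed preprojective algebras; see [Bi] for the partial classification known. In type $E$ their definition includes an admissibility condition that we do not impose.

### New results

Let $P$ be the path algebra with an arrow $a_{ij}\colon i\to j$ for each ordered pair $i\sim j$. Paths compose from left to right and are graded by length $|\cdot|$. Let $\widehat P$ be the completion and $\mathfrak m$ its arrow ideal. Put
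$$\rho_i=\sum_{j\sim i}a_{ij}a_{ji},\qquad \rho=\sum_i\rho_i,\qquad \Pi=P/(\rho).$$
If $\Gamma$ is bipartite, choose signs $s_i=\pm1$ that are opposite at adjacent vertices. Then $\sum s_i\rho_i$ is a sum of commutators $[a_{ij},a_{ji}]$, one for each edge, and $\Pi$ is the usual preprojective algebra.

A *relation system* is an element $r=\sum r_i$ with $r_i\in\rho_i+e_i\mathfrak m^3e_i$. Let $I(r)$ be the closed ideal it generates, and put $\Lambda(r)=\widehat P/I(r)$. In Section 3 we attach a deformation $Z_r$ to $r$, and show that every deformation is isomorphic to one of these.

Let $R$ be a complete noetherian commutative local $k$-algebra with residue field $k$, and put $\bar R=\varprojlim\,(R/\mathfrak m_R^d)\otimes_k\bar k$. We call $R$ a *split rational double point of type $\Gamma$* if

- $\bar R$ is a rational double point with resolution graph $\Gamma$, and
- every maximal Cohen–Macaulay (MCM) $\bar R$-module is extended from a finitely generated $R$-module.

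For $k=\bar k$ these are just the complete rational double points. If $M$ is the sum of the indecomposable MCM $R$-modules, then $\operatorname{End}_R(M)$ is the *Auslander algebra*. Its quotient by the maps factoring through free modules is the *stable Auslander algebra*.

In type $A$ there are no nontrivial deformations [ST], so we consider types $D$ and $E$.

**Theorem A.** *Let $k$ be any field and let $\Gamma$ be of type $D$ or $E$. There is a bijection*
$$\operatorname{Def}_k(\Gamma)\ \longleftrightarrow\ \{\text{split rational double points of type }\Gamma\text{ over }k\}/\cong .$$
*The deformation $Z_r$ corresponds to $R$ if and only if $\Lambda(r)$ is isomorphic to the stable Auslander algebra of $R$.*

In particular, $R$ is determined by its stable Auslander algebra. For these singularities this strengthens Takashima's reconstruction theorem: neither the triangulated structure nor an algebraically closed field is needed.

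For a deformation $A$, let $\nu(A)\le\infty$ be the supremum of those $n\geq 3$ for which $A$ is isomorphic to a deformation with $m_d=0$ for $3\le d<n$. Define integers $n_1>\dots>n_N$ by the following table. Put $N=0$ in the unlisted cases, and $n_0=\infty$.

| $\Gamma$ | $\operatorname{char}k$ | $n_1,\dots,n_N$ | $N+1$ |
|---|---|---|---|
| $D_{2m},\,D_{2m+1}$ | 2 | $4(m-1),\dots,8,4$ | $m$ |
| $E_6$ | 2 | $4$ | 2 |
| $E_7$ | 2 | $16,8,4$ | 4 |
| $E_8$ | 2 | $28,16,8,4$ | 5 |
| $E_6,\,E_7$ | 3 | $6$ | 2 |
| $E_8$ | 3 | $18,6$ | 3 |
| $E_8$ | 5 | $10$ | 2 |

**Theorem B.** *Let $k$ be algebraically closed and let $\Gamma$ be of type $D$ or $E$.*

1. *The map $\nu\colon\operatorname{Def}_k(\Gamma)\to\{n_0,\dots,n_N\}$ is a bijection.*
2. *For $j\geq1$, the class with $\nu=n_j$ has a representative whose only nonzero higher product is $m_{n_j}$. This product is nonzero on exactly one tuple of basis elements.*
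3. *The class with $\nu=n_j$ corresponds to Artin's singularity $\Gamma^j$.*

**Theorem C.** *If $\Gamma$ is not of type $ADE$, then $\operatorname{Def}_k(\Gamma)$ is infinite for every field $k$.*

Thus, over an algebraically closed field, $\operatorname{Def}_k(\Gamma)$ is finite exactly in type $ADE$. Theorem C concerns isomorphism classes and allows graphs with cycles. In [LW], the space of first-order deformations is shown to be infinite-dimensional for non-Dynkin trees, and the extension to other graphs is sketched.

To prove Theorem A, we extend a relation system to the extended Dynkin graph so that the corner algebra at the new vertex is commutative. We show that such an extension exists and is unique up to isomorphism. The corner algebra is then the singularity. The model for this is the theorem of Crawley-Boevey and Holland [CBH] that their deformation of a Kleinian singularity is commutative exactly when $\lambda\cdot\delta=0$.

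## 2. Results used from the literature

For $\Gamma$ of type $D$ or $E$, let $\widetilde\Gamma$ be the extended Dynkin graph, with extending vertex $0$. It is a tree. We write $S_i$ for the simple right module at a vertex $i$.

**(F1)** [BGL, EE] Over any field, the preprojective algebra of a Dynkin graph is finite-dimensional. The preprojective algebra $\Pi$ of $\widetilde\Gamma$ is left and right noetherian, and the sequences
$$0\to e_i\Pi(-2)\xrightarrow{(a_{ji})}\bigoplus_{j\sim i}e_j\Pi(-1)\xrightarrow{(a_{ij})}e_i\Pi\to S_i\to0$$
are exact. So are their analogues for left modules.

**(F2)** [AV, Au1, AR] Let $R$ be a complete rational double point of type $\Gamma$ over an algebraically closed field of any characteristic. Its indecomposable MCM modules $M_i$ are indexed by the vertices of the extended Dynkin graph, with $M_0=R$. Over the Auslander algebra $\Lambda$, the almost split sequences and the fundamental sequence give minimal projective resolutions
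$$0\to e_i\Lambda\to\bigoplus_{j\sim i}e_j\Lambda\to e_i\Lambda\to S_i\to 0 .$$

**(F3)** A complete Cohen–Macaulay local ring with finitely many indecomposable MCM modules is regular on its punctured spectrum [Au2]. A complete normal two-dimensional local ring with algebraically closed residue field and finite class group has a rational singularity [Li, Theorem 17.4]. Consequently, a non-regular complete two-dimensional Gorenstein local ring with algebraically closed residue field and finitely many indecomposable MCM modules is a rational double point.

**(F4)** [Ar, §3] Over an algebraically closed field there are exactly $N+1$ complete rational double points $\Gamma^0,\dots,\Gamma^N$ of type $\Gamma$, with $N$ as in the table. They are hypersurfaces $k[[x,y,z]]/(f)$. Their Tjurina numbers $\dim k[[x,y,z]]/(f,f_x,f_y,f_z)$ strictly decrease with the upper index.

**(F5)** [Sc, Theorem 13.1.1] For $\Gamma$ of type $D$ or $E$ and $n>0$, the space $(\Pi/[\Pi,\Pi])_n$ is one-dimensional if $n\in\{n_1,\dots,n_N\}$, and zero otherwise.

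The count in (F4), the Tjurina numbers and (F5) are used only for Theorem B.

## 3. $A_\infty$-structures as relations

Put $S=\bigoplus ke_i$. In expressions $\sum urv$, the letters $u,v$ denote scalar multiples of paths, with finitely many terms for each value of $|u|+|v|$. The set of all such sums is closed by linear compactness, so it equals $I(r)$. The radical $J$ of $\Lambda(r)$ is the image of $\mathfrak m$, and $\Lambda(r)$ is $J$-adically complete.

Call a Hochschild cochain of $Z$ *reduced* if it is induced by an $S$-bimodule map $(Z/S)^{\otimes_Sn}\to Z$. Since $S$ is separable, the inclusion of the reduced cochains in the Hochschild complex is a quasi-isomorphism.

For degree reasons, a reduced cochain of arity $n$ and degree $2-n$ is just a bimodule map $(Z^1)^{\otimes_Sn}\to Z^2$. Dually, it is a linear combination of cycles of length $n$.

Let $G(r)$ be the complete dg path algebra with arrows $a_{ij}$ in degree $0$, loops $t_i$ in degree $-1$, and $dt_i=r_i$. Here $d^2=0$ holds automatically, and $H^0G(r)=\Lambda(r)$. This dg algebra is the dual bar construction, over $S$, of a strictly unital deformation $Z_r$ with reduced higher products. Up to the signs of the bar convention,
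$$m_n(\xi_{i_0i_1},\dots,\xi_{i_{n-1}i_n})=\bigl(\text{coefficient of }a_{i_0i_1}\cdots a_{i_{n-1}i_n}\text{ in }r\bigr)\,\omega_{i_0}.$$
Every choice of reduced higher products arises in this way.

**Proposition 3.1.** *Every deformation is isomorphic to some $Z_r$. If $m_d=0$ for $3\le d<n$, one can take $r\equiv\rho \bmod\mathfrak m^n$. Moreover, the following are equivalent.*

*(a) $Z_r\cong Z_{r'}$.*

*(b) $\Lambda(r)\cong\Lambda(r')$ as $k$-algebras.*

*(c) There are an automorphism $\sigma$ of $\Gamma$, a continuous automorphism $\phi$ of $\widehat P$ with $\phi(e_i)=e_{\sigma i}$, and for each $i$ an expression*
$$r'_{\sigma i}=c_i\,\phi(r_i)+\sum_{|u|+|v|\ge1}u\,\phi(r)\,v,\qquad c_i\in k^\times. \tag{1}$$

*Proof.* Let $\delta$ be the Hochschild differential. Suppose that $m_3,\dots,m_{n-1}$ are reduced. Together with $m_2$ they already form an $A_\infty$-structure. Comparing the identities of arity $n+1$ gives $\delta m_n=0$. Hence $m_n$ is the sum of a reduced cochain and a coboundary $\delta f_{n-1}$. Transport of structure along $(\mathrm{id},0,\dots,0,\pm f_{n-1},0,\dots)$ makes $m_n$ reduced and leaves the lower products unchanged. The composites of these transformations stabilise in each arity. This proves the first two assertions.

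(b)⇒(c). An isomorphism preserves the powers of the radical. After composition with an inner automorphism, it permutes the $e_i$. Lifting the images of the arrows gives a continuous endomorphism $\phi$ of $\widehat P$. It is bijective on $\mathfrak m/\mathfrak m^2$, hence invertible, and $\phi(I(r))=I(r')$. This gives (1). Comparing quadratic terms shows $c_i\ne0$.

(c)⇒(a). Put $t=\sum t_i$. The assignments
$$a\mapsto\phi^{-1}(a),\qquad t_{\sigma i}\mapsto c_it_i+\sum\phi^{-1}(u)\,t\,\phi^{-1}(v)$$
define a continuous dg homomorphism $G(r')\to G(r)$ with invertible linear part. Its dual is an $A_\infty$-isomorphism.

(a)⇒(b). Let $f\colon Z_r\to Z_{r'}$ be an isomorphism. Then $f_1$ is a graded automorphism of $Z$, so it permutes the $e_i$. Transport along $f_1$ preserves reducedness and the isomorphism class of $G(r)$. We may therefore assume $f_1=\mathrm{id}$.

Suppose $f_d=0$ for $2\le d<n$. Then $\delta f_n=\pm(m_{n+1}-m'_{n+1})$ is reduced. The quotient of the Hochschild complex by the reduced cochains is acyclic, so $f_n=g_n+\delta h$ with $g_n$ reduced.

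Any collection of maps of the appropriate degrees is a homotopy from $f$ to another $A_\infty$-morphism [Po, §2]. Using $\pm h$, we may assume $f_n=g_n$, with the lower components unchanged. Now transport $Z_r$ along $g=(\mathrm{id},0,\dots,0,g_n,0,\dots)$ and replace $f$ by $fg^{-1}$. The source remains reduced, and now $f_n=0$.

Each $g$ is dual to a continuous isomorphism of complete dg path algebras. The composites converge to an isomorphism $G(r')\cong G(r)$. Taking $H^0$ gives (b). ∎

The proof also shows that requiring strictly unital structures and morphisms does not change $\operatorname{Def}_k(\Gamma)$.

For $n\ge3$ we will use two moves that preserve the isomorphism class of $\Lambda(r)$ and fix the $e_i$.

- **(M1)** Substitute $a_{ji}\mapsto a_{ji}+\lambda b$, where $\lambda\in k$ and $b$ is a path from $j$ to $i$ of length $n-1$. Modulo $\mathfrak m^{n+1}$, this adds $\lambda(a_{ij}b+ba_{ij})$ to $r$.
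- **(M2)** Replace $r$ by $r+urv$, where $uv$ is a multiple of a cycle of length $n-2$. This does not change $I(r)$. Modulo $\mathfrak m^{n+1}$, it adds $u\rho v$ to $r$.

For an induced subgraph $\Delta$, let $r|_\Delta$ be obtained from $r$ by deleting all paths that leave $\Delta$.

## 4. Extended Dynkin graphs

The first lemma also applies to cycle graphs, for use in Section 7. For the cycle with vertex set $\mathbb Z/m$, $m\ge3$, put $\alpha=\sum a_{i,i+1}$ and $\alpha^*=\sum a_{i+1,i}$. Then $\rho=\alpha\alpha^*+\alpha^*\alpha$, and the elements $e_i\alpha^c(\alpha^*)^d$ form a basis of $\Pi$. In particular the map $e_i\Pi\to\bigoplus_{j\sim i} e_j\Pi$ given by $u\mapsto(a_{ji}u)_j$ is injective, as it is for $\widetilde\Gamma$ by (F1).

**Lemma 4.1.** *Let $r$ be a relation system on $\widetilde\Gamma$ or on a cycle, and put $\Lambda=\Lambda(r)$. Write $r_i=\sum_ja_{ij}b_{ji}$ with $b_{ji}\in e_j\widehat Pe_i$. Then the natural surjection $\Pi\to\operatorname{gr}_J\Lambda$ is an isomorphism, and*
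$$0\to e_i\Lambda\xrightarrow{(b_{ji})}\bigoplus_{j\sim i}e_j\Lambda\xrightarrow{(a_{ij})}e_i\Lambda\to S_i\to0 \tag{2}$$
*is exact. Every element of $I(r)\cap\mathfrak m^d$ is a sum $\sum urv$ with $|u|+|v|\ge d-2$ in each term.*

*Proof.* We have $e_iI(r)=r_i\widehat P+\sum_ja_{ij}I(r)$. This gives exactness of (2), except possibly at the left end.

The map $\Pi\to\operatorname{gr}\Lambda$ is bijective in degrees $0$ and $1$. Suppose it is bijective in degrees less than $d$. Let $w=\sum a_{ij}v_j\in e_iP_d$ map into $J^{d+1}$, where $v_j\in e_jP_{d-1}$. In $\Lambda$ we can write $w=\sum a_{ij}v_j'$ with $v'_j\in e_jJ^d$. By exactness, there is $u\in e_i\Lambda$ with $v_j-v_j'=b_{ji}u$ for all $j$.

If $u$ had order $c<d-2$, its leading term would be a nonzero element of $e_i\Pi_c$ killed by every $a_{ji}$. This is impossible, so $u\in J^{d-2}$. Writing $\bar u$ for its class in $\Pi_{d-2}$, we get $v_j=a_{ji}\bar u$ in $\Pi_{d-1}$. Thus $w=\rho_i\bar u=0$ in $\Pi$.

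This proves $\Pi\cong\operatorname{gr}\Lambda$. The left map of (2) is injective because its associated graded map is.

Finally, the degree $d$ part of an element of $I(r)\cap\mathfrak m^d$ vanishes in $\Pi$, so it has the form $\sum u\rho v$. Subtract $\sum urv$ and iterate. ∎

From here to the end of Section 5, $\Gamma$ is of type $D$ or $E$, and $P,\Pi,\rho$ refer to $\widetilde\Gamma$. Put
$$e=e_0,\qquad B=e\Pi e .$$
Call a relation system $r$ on $\widetilde\Gamma$ *commutative* if $e\Lambda(r)e$ is commutative.

**Lemma 4.2.** *Let $R$ be a split rational double point of type $\Gamma$. Then $R\cong e\Lambda(r)e$ for some relation system $r$ on $\widetilde\Gamma$.*

*Proof.* Choose $R$-modules $M_i$, with $M_0=R$, that extend to the indecomposable MCM $\bar R$-modules. The map $R\to\bar R$ is faithfully flat with closed fibre $\bar k$. Hence the $M_i$ are MCM, indecomposable and pairwise non-isomorphic. Put $\Lambda=\operatorname{End}_R(\bigoplus M_i)$, with radical $J$. Then $\bar\Lambda=\Lambda\otimes_R\bar R$ is the Auslander algebra of $\bar R$.

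Write $\Lambda/J=\prod D_i$, with division algebras $D_i$. The algebra $D_i\otimes_k\bar k$ is a quotient of $\bar\Lambda$ in which $e_j=0$ for all $j\neq i$. By (F2) the quiver of $\bar\Lambda$ has no loops, so $D_i=k$. Minimal resolutions therefore remain minimal under $-\otimes_R\bar R$. By (F2), the minimal resolution of $S_i$ has the shape (2), for some elements $a_{ij},b_{ji}\in J$. The $a_{ij}$ give a basis of $J/J^2$.

The algebra $\Lambda$ has global dimension $2$, and depth $2$ over $R$. Hence $\operatorname{Ext}^d_\Lambda(X,\Lambda)=0$ for $d\ne2$ and every left or right module $X$ of finite length. So $\operatorname{Ext}^2_\Lambda(-,\Lambda)$ is a duality on modules of finite length. In particular,
$$\operatorname{Ext}^2_\Lambda(S_i,\Lambda)=\Lambda e_i\Big/\sum_j\Lambda b_{ji}$$
is simple. It follows that $b_{ji}\equiv c_{ji}a_{ji}\bmod J^2$ with $c_{ji}\in k^\times$.

The $a_{ij}$ define a continuous surjection $\widehat P\to\Lambda$, with kernel $K$. Lift the $b_{ji}$ to $e_j\widehat Pe_i$ and put $r_i=\sum_j a_{ij}b_{ji}\in K$. Exactness of the resolution gives $e_iK\subset r_i\widehat P+\mathfrak mK$. By iteration, $K$ is the closed ideal generated by the $r_i$.

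It remains to make every $c_{ji}$ equal to $1$. Root the tree $\widetilde\Gamma$ and work outwards. If $j$ is a child of $i$, rescale $a_{ij}$ so that $a_{ij}a_{ji}$ has coefficient $1$ in $r_i$. Then rescale $r_j$ so that $a_{ji}a_{ij}$ has coefficient $1$ in $r_j$. ∎

Apply Lemmas 4.1 and 4.2 to any rational double point of type $\Gamma$ over $\bar k$. They show that $B\otimes_k\bar k$ is the associated graded ring of a commutative ring. Hence **$B$ is commutative**, and $\rho$ is a commutative system.

**Lemma 4.3.** *Let $r$ be a commutative system on $\widetilde\Gamma$. Then $R=e\Lambda(r)e$ is a split rational double point of type $\Gamma$. Its Auslander algebra is $\Lambda(r)$, and its stable Auslander algebra is $\Lambda(r|_\Gamma)$.*

*Proof.* Put $\Lambda=\Lambda(r)$ and $M=\Lambda e$.

*Finiteness.* Since $\Pi$ is noetherian, $B$ is noetherian and $\Pi e$ is a finitely generated $B$-module. By Lemma 4.1 and completeness, $\Lambda$ is noetherian, $R$ is a complete noetherian local ring with residue field $k$, and $M$ is finitely generated over $R$. The filtrations on $R$ and $M$ induced by the powers of $J$ define their $\mathfrak m_R$-adic topologies.

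The ideal $\Lambda e\Lambda$ is finitely generated as a right ideal, hence closed. Thus $\Lambda/\Lambda e\Lambda=\Lambda(r|_\Gamma)$. Its associated graded algebra is a quotient of the preprojective algebra of $\Gamma$, so it is finite-dimensional. Consequently, a finitely generated module $X$ with $Xe=0$ has finite length, with composition factors $S_i$, $i\ne0$.

*Ext groups.* Apply $\operatorname{Hom}_\Lambda(-,\Lambda)$ to the resolution (2). The associated graded complex is the left-module resolution in (F1). So the dual complex resolves the simple left module at $i$. Hence $\Lambda$ has global dimension $2$, and
$$\operatorname{Ext}^d_\Lambda(S_i,e_j\Lambda)=\begin{cases}k&\text{if }d=2\text{ and }i=j,\\0&\text{otherwise.}\end{cases} \tag{3}$$

Let $X$ be a finitely generated right $\Lambda$-module, and let $F\to Xe$ be a resolution by finite free $R$-modules. The cone of $F\otimes_Re\Lambda\to X$ is bounded above. Its cohomology modules are finitely generated and killed by $e$. By (3), $\mathbf R\!\operatorname{Hom}_\Lambda(-,e\Lambda)$ vanishes on this cone. Therefore
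$$\operatorname{Ext}^d_\Lambda(X,e\Lambda)\cong\operatorname{Ext}^d_R(Xe,R)\quad\text{for all }d. \tag{4}$$
Taking $X=S_0$ shows that $R$ is Gorenstein of dimension $2$. Taking $X=\Lambda$ shows that $M$ is MCM.

*The Auslander algebra.* The kernel and cokernel of $\Lambda e\otimes_Re\Lambda\to\Lambda$ have finite length. By (3), $\operatorname{Hom}_\Lambda(-,\Lambda)$ and $\operatorname{Ext}^1_\Lambda(-,\Lambda)$ vanish on them. Hence
$$\Lambda\cong\operatorname{Hom}_\Lambda(\Lambda e\otimes_Re\Lambda,\Lambda)=\operatorname{End}_R(M).$$

Any MCM module $Y$ is reflexive, so it is the kernel of a map of finite free modules. Then $\operatorname{Hom}_R(M,Y)$ is the kernel of a map of projective $\Lambda$-modules, and is therefore projective. Thus $Y=\operatorname{Hom}_R(M,Y)e$ is a direct sum of modules $M_i=e_i\Lambda e$. So the $M_i$ are exactly the indecomposable MCM modules. This identifies the Auslander algebra with $\Lambda$, and the stable Auslander algebra with $\Lambda/\Lambda e\Lambda$.

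*The singularity.* Apply all this to $r$ viewed over $\bar k$. The corner algebra is then $\bar R$, and its indecomposable MCM modules are the $M_i\otimes_R\bar R$. By (F3), $\bar R$ is a rational double point. The quiver of its Auslander algebra is the double of $\widetilde\Gamma$, so its type is $\Gamma$ by (F2). ∎

**Lemma 4.4.** *The ring $B$ is a normal domain of the form $k[x,y,z]/(f)$, with $x,y,z,f$ homogeneous of positive degree. The graded $B$-module of alternating $k$-linear biderivations $B\times B\to B$ is free on one generator of degree $-2$.*

*Proof.* By Lemma 4.3 for $r=\rho$, the completion of $B$ is a split rational double point. So $B$ is a graded domain of dimension $2$ and embedding dimension $3$, and it has the stated form. Its non-smooth locus is stable under the grading action, and the origin is an isolated point of this locus. Hence $B$ is smooth away from the origin, and is normal.

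The proof of (4) applies equally to graded $\Pi$-modules. With (F1), it shows that $\operatorname{Ext}^2_B(k,B)$ lies in degree $-2$. For a graded hypersurface this degree is $\deg f-\deg x-\deg y-\deg z$. So the Jacobian bracket
$$\{g,h\}=\det\frac{\partial(f,g,h)}{\partial(x,y,z)}$$
has degree $-2$.

This bracket vanishes nowhere on the smooth locus, so it trivialises the line bundle $(\Omega^2)^\vee$ there. Any alternating biderivation is therefore the product of this bracket with a regular function on the punctured spectrum. By normality, that function lies in $B$. ∎

## 5. Commutators and the proof of Theorem A

For a relation system $r$ on $\widetilde\Gamma$, filter $e\Lambda(r)e$ by $F^d=eJ^de$. The associated graded ring is $B$. For $q\ge1$, call $r$ *$q$-commutative* if
$$[F^c,F^d]\subset F^{c+d+q}\quad\text{for all }c,d.$$
It suffices to check this on the images of homogeneous elements of $ePe$. Every system is $1$-commutative, and a system is commutative if and only if it is $q$-commutative for all $q$.

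If $r$ is $q$-commutative, the commutator induces an alternating biderivation $\beta^r_q$ of $B$, of degree $q$. It vanishes if and only if $r$ is $(q+1)$-commutative.

**Lemma 5.1.** *There is an alternating biderivation $\pi$ of $B$, of degree $-2$, such that the following hold for every $q$-commutative system $r$ and every relation system $r'$.*

*(a) If $r'\equiv r\bmod\mathfrak m^{q+2}$, then $r'$ is $q$-commutative.*

*(b) If $r'\equiv r+g\bmod\mathfrak m^{q+3}$ with $g\in eP_{q+2}e$, then $\beta_q^{r'}=\beta_q^r-g\pi$.*

*Proof.* Let $X,Y\in ePe$ be homogeneous, of total degree $d$. By hypothesis and Lemma 4.1, we can write
$$[X,Y]=\sum urv+\eta,\qquad \eta\in e\mathfrak m^{d+q}e, \tag{5}$$
with $u\in eP$, $v\in Pe$ and $|u|+|v|\ge d-2$. Then
$$[X,Y]\equiv\eta-\sum u(r'-r)v\pmod{I(r')}.$$
The right side lies in $\mathfrak m^{d+q}$, which proves (a).

Let $\sum'$ denote the sum over the terms with $|u|+|v|=d-2$. The degree $d$ part of (5) is
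$$[X,Y]={\sum}'u\rho v. \tag{6}$$
Since $B$ is commutative, $ugv=(ue)g(ev)=g\cdot uev$ in $B$. So in case (b),
$$\beta_q^{r'}(X,Y)=\beta_q^r(X,Y)-g\,{\sum}'uev. \tag{7}$$

Define $\pi(X,Y)=\sum'uev\in B_{d-2}$. To see that this is well defined, fix $g\in eP_{q+2}e$, for some $q\geq1$, with nonzero image in $B$. Take $r=\rho$ and $r'=\rho+g$. Then *any* expression (6) can be used in (5), with $\eta=0$, and (7) gives
$$g\,\pi(X,Y)=-\beta_q^{\rho+g}(X,Y).$$
As $B$ is a domain, $\pi(X,Y)$ is independent of the expression (6) and depends only on the classes of $X,Y$ in $B$. For the same reason $\pi$ is an alternating biderivation. Now (7) is assertion (b). ∎

**Lemma 5.2.** *For every $q$, the map $g\mapsto g\pi$ is a bijection from $B_{q+2}$ onto the space of alternating biderivations of degree $q$.*

*Proof.* By Lemma 4.4 it suffices to show $\pi\neq0$. We use a trace argument in the spirit of [CBH]. Fix a homogeneous $g\in ePe$ of degree at least $3$ that is nonzero in $B$. Put
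$$\Pi_\varepsilon=P[\varepsilon]/(\varepsilon^2,\ \rho+\varepsilon g).$$

We first claim that multiplication by $\varepsilon$ induces an isomorphism $\Pi\to\varepsilon\Pi_\varepsilon$. Suppose $\varepsilon w=0$ in $\Pi_\varepsilon$, with $w\in P$. Then $w\equiv\sum ugv\bmod(\rho)$ for a finite sum satisfying $\sum u\rho v=0$ in $P$. Group the terms by $|u|+|v|$. Each group $\sum ugv=\sum u(\rho+g)v$ is a homogeneous element of $I(\rho+g)$, so it vanishes in $\Pi$ by Lemma 4.1. This proves the claim.

Suppose $\pi=0$. By (6), $[X,Y]=-\varepsilon g\pi(X,Y)=0$ in $A=e\Pi_\varepsilon e$, so $A$ is commutative. The ideal $\varepsilon A$ is prime, because $A/\varepsilon A=B$. Let $L$ be the localisation at this prime, and put $V=\Pi_\varepsilon e\otimes_AL$.

The space $V/\varepsilon V$ is finite-dimensional over the field $L/\varepsilon L$. By the claim, multiplication by $\varepsilon$ gives isomorphisms $V/\varepsilon V\cong\varepsilon V$ and $L/\varepsilon L\cong\varepsilon L$. Lifting a basis shows that $V$ is a free $L$-module of finite rank. It also follows that $\varepsilon g\ne0$ in $L$.

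The algebra $\Pi_\varepsilon$ acts $L$-linearly on $V$ from the left. Choose the signs $s_i$ with $s_0=1$. Then $\varepsilon g=-\sum s_i\rho_i$ is a sum of commutators, so its trace on $V$ is zero. But it acts by $\varepsilon g$ on $eV=L$ and by zero on $(1-e)V$. So its trace is $\varepsilon g\neq 0$, a contradiction. ∎

**Proposition 5.3 (existence).** *Every relation system on $\Gamma$ is the restriction of a commutative system on $\widetilde\Gamma$.*

*Proof.* Start with any extension $r^{(1)}$, for example the one with the same terms of degree at least $3$. Suppose $r^{(q)}$ is $q$-commutative. By Lemma 5.2, there is $g_q\in eP_{q+2}e$ with $\beta_q^{r^{(q)}}=g_q\pi$. By Lemma 5.1, the system $r^{(q+1)}=r^{(q)}+g_q$ is $(q+1)$-commutative. Its restriction to $\Gamma$ is unchanged.

The limit of these systems is congruent to $r^{(q)}$ modulo $\mathfrak m^{q+2}$ for every $q$. It is commutative by Lemma 5.1(a). ∎

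**Proposition 5.4 (uniqueness).** *Let $r,r'$ be commutative systems on $\widetilde\Gamma$ with $\Lambda(r|_\Gamma)\cong\Lambda(r'|_\Gamma)$. Then there is an isomorphism $\Lambda(r)\cong\Lambda(r')$ that fixes $e$.*

*Proof.* *Step 1: making the restrictions equal.* Choose $\sigma$, $\phi$ and expressions (1) relating $r|_\Gamma$ to $r'|_\Gamma$. Let $l$ be the unique neighbour of $0$. In types $D$ and $E$, every automorphism of $\Gamma$ fixes $l$. Extend $\phi$ by
$$\phi(e)=e,\qquad \phi(a_{0l})=c_l^{-1}a_{0l},\qquad\phi(a_{l0})=a_{l0}.$$
For $i\ne0$, define $r''_{\sigma i}$ by the right side of (1), using $r$ in place of $r|_\Gamma$. Put $r''_0=c_l\phi(r_0)$.

Then $r''$ has quadratic part $\rho$, and $r''|_\Gamma=r'|_\Gamma$. Moreover $I(r'')=\phi(I(r))$. Replacing $r$ by $r''$, we may assume $r|_\Gamma=r'|_\Gamma$.

*Step 2: improving the agreement.* Suppose also that $r\equiv r'\bmod\mathfrak m^n$, with $n\ge3$. Every cycle in the degree $n$ part of $r'-r$ visits $0$. If $ab$ is such a cycle, with first arrow $a$, then the path $b$ visits $0$, possibly at an endpoint. Applying (M1) to $r$ with this $b$ therefore leaves $r|_\Gamma$ unchanged. In the degree $n$ part of $r'-r$, it replaces a multiple of $ab$ by the opposite multiple of $ba$.

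After finitely many such rotations, we have
$$r'\equiv r+g\bmod\mathfrak m^{n+1},\qquad g\in eP_ne .$$
Both systems are still commutative, so $g\pi=0$ by Lemma 5.1(b). By Lemma 5.2, $g$ vanishes in $B$. Thus $g=\sum u\rho v$ with $u\in eP$, $v\in Pe$ and $|u|+|v|=n-2$. The corresponding moves (M2) change only $r_0$. After them, $r\equiv r'\bmod\mathfrak m^{n+1}$, and the restrictions to $\Gamma$ still agree.

*Step 3: passing to the limit.* The substitutions at stage $n$ are congruent to the identity modulo $\mathfrak m^{n-1}$. Their composites converge to an automorphism $\psi$ of $\widehat P$ that fixes the vertices. It satisfies $\psi(I(r))+\mathfrak m^n=I(r')+\mathfrak m^n$ for all $n$. Both ideals are closed, so they are equal. ∎

**Proof of Theorem A.** By Lemmas 4.2 and 4.3, the split rational double points of type $\Gamma$ are exactly the algebras $e\Lambda(r)e$ with $r$ a commutative system on $\widetilde\Gamma$. The stable Auslander algebra of $e\Lambda(r)e$ is $\Lambda(r|_\Gamma)$. By Proposition 3.1, taking the stable Auslander algebra therefore defines a map from isomorphism classes of split rational double points to $\operatorname{Def}_k(\Gamma)$. It is surjective by Proposition 5.3 and injective by Proposition 5.4. ∎

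## 6. Proof of Theorem B

In positive characteristic, derivations need not integrate to automorphisms. So it needs proof that a nonzero first-order class cannot be removed by an isomorphism. We use the zeroth Hochschild homology, as Kaplan [Ka] did for multiplicative preprojective algebras.

**Lemma 6.1.** *Let $\Gamma$ be bipartite and $n\ge3$. Suppose $r\equiv\rho+\sum w_i\bmod\mathfrak m^{n+1}$ with $w_i\in e_iP_ne_i$. If $\sum s_iw_i$ is nonzero in $\Pi/[\Pi,\Pi]$, then $\nu(Z_r)=n$.*

*Proof.* Clearly $\nu(Z_r)\ge n$. For $\Lambda=\Lambda(r)$, consider the isomorphism invariant
$$h(r)=\dim\Lambda/(J^{n+1}+[\Lambda,\Lambda]).$$

Let $W$ be the quotient of $\widehat P/\mathfrak m^{n+1}$ by the span of the commutators and of the elements $u\rho v$ with $|u|+|v|\geq1$. For such $u,v$ we have $urv\equiv u\rho v\bmod\mathfrak m^{n+1}$. Hence
$$h(r)=\dim\Bigl(W\Big/\sum_ikr_i\Bigr).$$

The space $W$ is graded, and $W_n=(\Pi/[\Pi,\Pi])_n$. The edges of $\Gamma$ form a basis of $W_2$, in which $\rho_i$ is the sum of the edges at $i$. Since $\Gamma$ is connected, the only linear relation among the $\rho_i$ in $W$ is $\sum s_i\rho_i=0$, up to a scalar. By hypothesis, $\sum s_ir_i=\sum s_iw_i\ne0$ in $W$. So the $r_i$ are linearly independent in $W$, and $h(r)=h(\rho)-1$.

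If $\nu(Z_r)>n$, Proposition 3.1 would give $\Lambda(r)\cong\Lambda(r')$ with $r'\equiv\rho\bmod\mathfrak m^{n+1}$. Then $h(r)=h(\rho)$, a contradiction. ∎

**Proof of parts 1 and 2.** By (F5), for $1\le j\le N$ there is a cycle $\gamma_j$ of length $n_j$ on $\Gamma$ that is nonzero in $\Pi/[\Pi,\Pi]$. Put $\gamma_0=0$. By Lemma 6.1, the deformations $Z_{\rho+\gamma_j}$ have $\nu=n_j$. They therefore give $N+1$ distinct classes. By Theorem A and (F4), there are no others. ∎

**Proof of part 3.** Let $\tau_j$ be the Tjurina number of the singularity corresponding to $\nu=n_j$. By (F4), it suffices to prove $\tau_{j-1}\ge\tau_j$ for $1\le j\le N$. Consider the systems on $\Gamma$ given by
$$r(t)=\rho+t\gamma_j+\gamma_{j-1},\qquad t\in k.$$
They have $\nu=n_j$ for $t\ne0$, and $\nu=n_{j-1}$ for $t=0$. We show that the corresponding singularities form an algebraic family.

Call a family of series indexed by $t$ *polynomial* if each coefficient is a polynomial in $t$. Work on $\widetilde\Gamma$. Fix a graded $S$-bimodule complement $C$ of $(\rho)$ in $P$. For each path, fix a homogeneous expression of it as $c+\sum u\rho v$ with $c\in C$. By Lemma 4.1, every element of $\Lambda(\tilde r)$ has a unique normal form in the completion of $C$, for any system $\tilde r$. The normal form is obtained by repeatedly using the fixed expressions and replacing $\rho$ by $\rho-\tilde r$. Each replacement raises the degree. So if $\tilde r$ and the element vary polynomially, the normal form does too.

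Run the construction in Proposition 5.3 for $r(t)$, choosing each $g_q$ in $C$. By induction, each $\beta_q$ depends polynomially on $t$. So does $g_q$, which depends linearly on $\beta_q$. We obtain a polynomial family of commutative extensions $\tilde r(t)$.

Put $R_t=e\Lambda(\tilde r(t))e$. Lift the generators $x,y,z$ of $B=k[x,y,z]/(f)$ to homogeneous elements of $ePe$. They define surjections $k[[x,y,z]]\to R_t$. Fix a graded linear section of $k[x,y,z]\to B$, and use it to cancel the normal form of the image of $f$ degree by degree. This gives a polynomial family
$$f_t=f+(\text{terms of higher weighted degree})$$
in the kernels. Since $\operatorname{gr}R_t=B$, we have $R_t=k[[x,y,z]]/(f_t)$.

For each $d$, the function
$$t\longmapsto\dim k[[x,y,z]]\big/\bigl((f_t,\partial_xf_t,\partial_yf_t,\partial_zf_t)+(x,y,z)^d\bigr)$$
is upper semicontinuous on the affine line. For $d\geq\tau_j$ it equals $\tau_j$ at every $t\ne0$. At $t=0$ it is at most $\tau_{j-1}$. Hence $\tau_{j-1}\ge\tau_j$. ∎

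## 7. Proof of Theorem C

Suppose $\Gamma$ is not of type $ADE$. Then it has an induced subgraph $\Delta$ that is a cycle or an extended Dynkin tree. Indeed, if $\Gamma$ is not a tree, a shortest cycle is induced. Every relation system on $\Delta$ is the restriction of one on $\Gamma$.

Given a system $r$ on $\Gamma$, consider the filtered algebras $e_i\Lambda(r|_{\Delta'})e_i$, where $\Delta'$ runs over the induced subgraphs isomorphic to $\Delta$, and $i$ over their vertices. By Proposition 3.1(c), this finite set of isomorphism classes depends only on the class of $Z_r$. It therefore suffices to find infinitely many non-isomorphic filtered algebras
$$A(r)=e_0\Lambda(r)e_0,\qquad F^d=e_0J^de_0,$$
for systems $r$ on $\Delta$ and a fixed vertex $0$.

We will give a polynomial identity $\Phi$ of $A(\rho)$ and, for arbitrarily large $n$, a system $r\equiv\rho\bmod\mathfrak m^n$ such that $A(r)$ does not satisfy $\Phi$. The largest $d$ for which $A(r)/F^d$ satisfies $\Phi$ is then finite and at least $n$. This invariant takes infinitely many values, which proves the theorem.

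*Case 1: $\Delta$ is a tree.* Let $0$ be an extending vertex and take $\Phi=[X,Y]$. Choose $g\in eP_ne$ with nonzero image in $B$; this is possible for arbitrarily large $n$. By Lemmas 5.1 and 5.2, $\beta_{n-2}^{\rho+g}=-g\pi\ne0$. So $A(\rho+g)$ is not commutative.

*Case 2: $\Delta$ is a cycle of length $m$.* By the basis given at the start of Section 4, $e_0\Pi e_0$ embeds in $k\langle\alpha,\alpha^*\rangle/(\alpha\alpha^*+\alpha^*\alpha)$. This algebra embeds in $M_2(k[s,t])$ by
$$\alpha\mapsto\begin{pmatrix}s&0\\0&-s\end{pmatrix},\qquad \alpha^*\mapsto\begin{pmatrix}0&t\\t&0\end{pmatrix}.$$
The square of a traceless $2\times2$ matrix is scalar. So $e_0\Pi e_0$, and by continuity $A(\rho)$, satisfies $\Phi=[X,[X,Y]^2]$.

Put $U=a_{01}a_{10}$ and $V=e_0\alpha^m$. Let $r=\rho+U^l$ with $l\ge2$. Moving $U$ around the cycle by means of the relations gives
$$UV=V\theta(U),\qquad\text{where }\theta(T)=(-1)^m(T+T^l).$$
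Put $h(T)=\theta(T)-T$. Then $[U,V]=Vh(U)$, and
$$[U,[U,V]^2]=V^2\,\bigl(\theta(\theta(U))-U\bigr)\,h(\theta(U))\,h(U).$$
The factor following $V^2$ is a nonzero polynomial in $U$, since $\deg\theta=l\geq2$. Every monomial $V^2U^c$ is nonzero in $\Pi$. By Lemma 4.1, the displayed element is therefore nonzero in $A(r)$. Since $r\equiv\rho\bmod\mathfrak m^{2l}$ and $l$ is arbitrary, the proof is complete. ∎

## References

- [Ar] M. Artin, *Coverings of the rational double points in characteristic $p$*, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 11–22.
- [AV] M. Artin, J.-L. Verdier, *Reflexive modules over rational double points*, Math. Ann. 270 (1985).
- [Au1] M. Auslander, *Rational singularities and almost split sequences*, Trans. Amer. Math. Soc. 293 (1986), 511–531.
- [Au2] M. Auslander, *Isolated singularities and existence of almost split sequences*, in: Lecture Notes in Math. 1178, Springer, 1986.
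- [AR] M. Auslander, I. Reiten, *Almost split sequences for rational double points*, Trans. Amer. Math. Soc. 302 (1987).
- [BGL] D. Baer, W. Geigle, H. Lenzing, *The preprojective algebra of a tame hereditary Artin algebra*, Comm. Algebra 15 (1987), 425–457.
- [Bi] J. Białkowski, *An algorithm for the periodicity of deformed preprojective algebras of Dynkin types $\mathbb E_6$, $\mathbb E_7$ and $\mathbb E_8$*, arXiv:2006.15405.
- [CBH] W. Crawley-Boevey, M. P. Holland, *Noncommutative deformations of Kleinian singularities*, Duke Math. J. 92 (1998).
- [EE] P. Etingof, C.-H. Eu, *Koszulity and the Hilbert series of preprojective algebras*, Math. Res. Lett. 14 (2007).
- [EL] T. Etgü, Y. Lekili, *Koszul duality patterns in Floer theory*, Geom. Topol. 21 (2017).
- [Ka] D. Kaplan, *Multiplicative preprojective algebras of Dynkin quivers*, arXiv:2104.08362.
- [KY] M. Kalck, D. Yang, *Relative singularity categories I: Auslander resolutions*, arXiv:1205.1008.
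- [Le] Y. Lekili, *Kodaira fibres and wrapped Floer cohomology*, arXiv:2609.23884.
- [LU] Y. Lekili, K. Ueda, *Homological mirror symmetry for Milnor fibers of simple singularities*, Algebr. Geom. 8 (2021).
- [Li] J. Lipman, *Rational singularities, with applications to algebraic surfaces and unique factorization*, Publ. Math. IHÉS 36 (1969), 195–279.
- [LW] J. Liu, Z. Wang, *$A_\infty$-deformations of zigzag algebras via Ginzburg dg algebras*, arXiv:2301.06757.
- [Po] A. Polishchuk, *Extensions of homogeneous coordinate rings to $A_\infty$-algebras*, Homology Homotopy Appl. 5 (2003).
- [Sc] T. Schedler, *Zeroth Hochschild homology of preprojective algebras over the integers*, Adv. Math. 299 (2016); arXiv:0704.3278.
- [ST] P. Seidel, R. Thomas, *Braid group actions on derived categories of coherent sheaves*, Duke Math. J. 108 (2001).
- [Ta] Y. Takashima, *Singularity categories of simple singularities in positive characteristic*, arXiv:2608.27738.
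- [TU] Y. Takashima, H. Uehara, *Singularity categories of rational double points in arbitrary characteristic*, arXiv:2408.02532.
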